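# Information Anatomy of Hidden Langevin Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The information generated by a sampled stochastic system splits into a bound part, which affects later observations, and an ephemeral part, which does not. Marzen and Crutchfield expanded both in the sampling interval $\tau$ for two classes of fully observed Langevin equations. We prove such expansions for nonlinear equations of any order with additive noise, when velocities and other variables are hidden and the record is not Markovian. For very general drifts, the entropy rate exceeds that of integrated Brownian motion by $\lambda\tau+o(\tau)$. Here $2\lambda$ is the mean divergence of the drift plus the error of its optimal causal filter. For smooth systems with stabilizable hidden dynamics, this whole term is bound information, and the ephemeral information is independent of the drift up to $O(\tau^2)$. That order is sharp, and it can fail without stabilizability. As an example, the positions of underdamped particles in a smooth confining potential carry $\tfrac12\log(2+4\sqrt3)-\gamma\tau/2+O(\tau^2)$ nats of bound information per coordinate, where $\gamma$ is the friction.

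## 1. Introduction

A camera filming a diffusing particle records its position at equally spaced times. It misses the velocity, and it misses whatever else is pushing on the particle. Information anatomy [1,2] asks four questions about such a record:

- How much news does each frame bring? This is the *entropy rate* $h_\mu$.
- How much of that news bears on later frames? This is the *bound information* $b_\mu$, also called the predictive information rate [3].
- How much cannot be recovered from all the other frames? This is the *ephemeral information* $r_\mu$, or erasure entropy [4].
- How much do past and future share that the present frame omits? This is the *elusive information* $\sigma_\mu$.

Marzen and Crutchfield [1] answered them at small $\tau$ for gradient dynamics with invertible diffusion and for a class of linear dynamics with noninvertible diffusion. Both calculations observe the full state, which reduces the problem to three successive measurements. The nonlinear calculation is presented there as a sketch, and second-order equations and hidden variables are left open.

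Related work covers parts of the problem. Dependence on time resolution has been studied for $(\epsilon,\tau)$-entropies [5], spike trains [6] and information storage [7]. Barilari and Paoli [8] expanded the propagator of fully observed linear hypoelliptic systems. Partially observed linear systems can be treated through their spectra [3,9,10]. Entropy relative to free diffusion was used for overdamped trajectories in [11]. Filtering errors enter information rates through Duncan's theorem and its feedback version [12], and [13] shows that sampled mutual informations converge to these continuous ones. To our knowledge, none of these gives the anatomy of a record that is both non-Gaussian and non-Markovian.

Here we treat such records. The main difficulty is that $r_\mu$ conditions on an infinite past and an infinite future. We bound it from above by spline interpolation, and from below by the cost of shifting the trajectory along the same splines. The two bounds agree to $O(\tau^2)$, and no stability of the nonlinear filter is needed.

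Section 2 fixes definitions. Section 3 states the results, which are collected in Table 1. Section 4 recovers both cases of [1], corrects one coefficient, and treats inertial and driven particles.

The proofs are in the appendices. Appendix A describes the splines, Appendix B computes the entropy rate, and Appendix C estimates the cost of a shift. Appendix D proves the main theorem, and Appendix E treats the elusive information.

## 2. Background

Let $(y_\ell)_{\ell\in\mathbb Z}$ be a stationary sequence in $\mathbb R^d$, with past $y_{:0}=(y_\ell)_{\ell<0}$ and future $y_{1:}=(y_\ell)_{\ell\ge1}$. Using differential entropies in nats, set

$$
h_\mu=H[y_0|y_{:0}],\qquad r_\mu=H[y_0|y_{:0},y_{1:}],\qquad b_\mu=I[y_0;y_{1:}|y_{:0}]=h_\mu-r_\mu .
$$

The enigmatic information is $q_\mu=H[y_0]-h_\mu-b_\mu$, and the elusive information is $\sigma_\mu=I[y_{:0};y_{1:}|y_0]$. The excess entropy is

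$$
\mathbf E=I[y_{:1};y_{1:}]=H[y_0]-h_\mu+\sigma_\mu. \tag{1}
$$

All quantities here are per sample. Dividing by $\tau$ gives the rates of [1].

We use several standard facts:

- If $H[y_0]$ is finite, then $h_\mu=\lim N^{-1}H[y_1,\dots,y_N]$.
- Relative entropy $D_{KL}$ is weakly lower semicontinuous, obeys data processing, and is superadditive against a product measure.
- Block Toeplitz matrices $T_N$ with continuous positive definite symbol $F$ satisfy Szegő's formula $N^{-1}\log\det T_N\to\langle\log\det F\rangle$.

Throughout, $\langle\cdot\rangle$ averages over $\theta\in[0,2\pi]$ and $\|\cdot\|$ is the norm of $L^2(\mathbb R)$. The constants $C,\delta>0$ depend on the system but not on $\tau\le1$.

## 3. Information Anatomy of Partially Observed Systems

The observed process has channels $Y^1,\dots,Y^n$. Channel $i$ has *order* $k_i\ge1$, meaning that its $(k_i-1)$th derivative $V^i$ is the one driven by noise:

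$$
dV_t=a_t\,dt+dW_t . \tag{2}
$$

Overdamped coordinates have order 1, and inertial coordinates have order 2. Let $J_t$ list the derivatives of orders $0,\dots,k_i-1$ of every channel.

We always assume the following. The process $W$ is a standard Brownian motion for a filtration to which $J$ and $a$ are adapted. The pair $(J,a)$ is measurable, stationary and square integrable. Finally, $J$ is ergodic under each time shift $\tau>0$, for which mixing suffices.

The sample $y_\ell$ lists, at time $\ell\tau$, the derivatives of orders $0,\dots,m_i-1$ of each channel, where $1\le m_i\le k_i$. Thus $m_i=1$ records only the position. If all channels have the same $(k,m)$, a linear change of variables reduces any invertible noise covariance $D$ to the identity. Undoing it adds $\frac m2\log\det D$ to $h_\mu$ and $r_\mu$.

The reference process is integrated Brownian motion. For one channel, put $w(\omega)=(1,\mathrm i\omega,\dots,(\mathrm i\omega)^{m-1})^\top$. The sampled reference spectrum is

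$$
S_\tau(\theta)=\frac1\tau\sum_{\nu\in\mathbb Z}\frac{w(\omega_\nu)w(\omega_\nu)^*}{\omega_\nu^{2k}},\qquad \omega_\nu=\frac{\theta+2\pi\nu}{\tau}.
$$

Following the Gaussian formulae [3], define

$$
h^0_{k,m}(\tau)=\tfrac12\langle\log\det(2\pi e\,S_\tau)\rangle,\qquad
r^0_{k,m}(\tau)=\tfrac12\log\det\big(2\pi e\,\langle S_\tau^{-1}\rangle^{-1}\big).
$$

By scaling, each equals $\frac12m(2k-m)\log\tau$ plus a constant. Their difference $\beta_{k,m}$ therefore does not depend on $\tau$. We will find

$$
\beta_{k,k}=\frac{k^2}{2}\log2,\qquad \beta_{2,1}=\frac12\log(2+4\sqrt3). \tag{3}
$$

Write $h^0$, $r^0$ and $\beta$ for the sums over channels.

### 3.1. Arbitrary Drift

Let $\phi_t$ be adapted, square integrable and jointly stationary with the noise. By the Riesz representation theorem, it has a *response function* $\rho^i_\phi\in L^2(0,\infty)$, defined by

$$
\mathbb E\Big[\phi_t\int\psi\,dW^i\Big]=\int_{-\infty}^t\psi(s)\,\rho^i_\phi(t-s)\,ds,\qquad\psi\in L^2(\mathbb R).
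$$

Write $\rho_i$ for the response of $a^i$ to $W^i$. Let $\hat a=\mathbb E[a_0\,|\,Y_s,\ s\le0]$ be the optimal causal filter of the drift, and put

$$
\chi=\sum_i\rho_i(0+),\qquad \mathcal M=\mathbb E|a_0-\hat a|^2,\qquad \lambda=\frac{\chi+\mathcal M}{2}.
$$

**Theorem 1.** *If each $\rho_i$ has a finite limit at $0+$, then $h_\mu=h^0(\tau)+\lambda\tau+o(\tau)$.*

No Markov representation is assumed, so the drift may involve delays, long memory or a switching environment. The coefficient $\lambda$ does not depend on how many derivatives are recorded.

### 3.2. Nonlinear Langevin Dynamics with Hidden Variables

Now let $X=(J,Z)$ be a diffusion, with $a_t=f(X_t)$ and hidden variables obeying

$$
dZ=u(X)\,dt+\Sigma\,\big[g(X)\,dt+dW'\big]. \tag{4}
$$

Here $(W,W')$ is a standard Brownian motion and $\Sigma$ is a constant matrix of any rank. The block $Z$ may be absent. We assume:

- **(R)** The functions $f,g,u$ are smooth, they and all their derivatives grow at most polynomially, and $X$ is stationary with all moments finite.
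- **(S)** In some inner product, $(z-z')\cdot\big(u(j,z)-u(j,z')\big)\le-\delta|z-z'|^2$ for all $j,z,z'$.

Condition (S) is a stabilizability condition. It asks only that feedback through the hidden noise channels *could* make the hidden dynamics contract, since $g$ is unrestricted. It holds in each of these cases:

- The hidden noise is nondegenerate. Take $u=-z$.
- The hidden variables are underdamped particles $(q,v)$. Take $u=(v,-q-v)$.
- The hidden variables are noiseless and contracting, like the recovery variable of a FitzHugh–Nagumo neuron.

**Theorem 2 (main result).** *Under (R) and (S), $\chi=\sum_i\mathbb E\,\partial f_i/\partial V^i$, and*

$$
\begin{aligned}
h_\mu&=h^0(\tau)+\lambda\tau+O(\tau^2),\\
r_\mu&=r^0(\tau)+O(\tau^2),\\
b_\mu&=\beta+\lambda\tau+O(\tau^2).
\end{aligned}
$$

The filter error $\mathcal M$ measures uncertainty caused by hidden variables, yet none of it is ephemeral. At order $\tau$, all of it is bound information.

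Unrecorded derivatives also make the elusive information diverge.

**Theorem 3.** *Under the hypotheses of Theorem 1,*

$$
\sigma_\mu\ge\frac12\sum_i(k_i-m_i)^2\log\frac1\tau-C
$$

*for small $\tau$. Equality holds up to $O(1)$ if $I[J_{t\le0};J_{t\ge0}|J_0]<\infty$, and in particular if $J$ is Markovian.*

| Information | Coefficient of $\log\tau$ | Constant | Coefficient of $\tau$ | Error |
|---|---|---|---|---|
| Entropy rate $h_\mu$ | $Q/2$ | $h^0(1)$ | $\lambda$ | $O(\tau^2)$ |
| Bound $b_\mu$ | $0$ | $\beta$ | $\lambda$ | $O(\tau^2)$ |
| Ephemeral $r_\mu$ | $Q/2$ | $r^0(1)$ | $0$ | $O(\tau^2)$ |
| Enigmatic $q_\mu$ | $-Q/2$ | $H[y_0]-h^0(1)-\beta$ | $-2\lambda$ | $O(\tau^2)$ |
| Elusive $\sigma_\mu$ | $-\frac12\sum_i(k_i-m_i)^2$ | | | $O(1)$ |

**Table 1.** Anatomy per sample under (R) and (S), with $Q=\sum_im_i(2k_i-m_i)$. The last row also uses the finiteness condition of Theorem 3.

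## 4. Examples

Except in Section 4.4, we assume the standing hypotheses and (R).

### 4.1. Fully Observed Systems

Take $dx=F(x)\,dt+D^{1/2}dW$ in $\mathbb R^n$ with $D$ invertible. Then $k=m=1$ and $\mathcal M=0$, so

$$
b_\mu=\frac n2\log2+\frac\tau2\,\mathbb E\,\nabla\!\cdot F+O(\tau^2).
$$

For $F=-D\nabla U$ this proves the nonlinear bound-information formula of [1], with a smaller error term. The gradient structure is not needed.

The second system of [1] is, up to constant terms,

$$
\dot x_d=B_{dd}x_d+B_{dn}x_n,\qquad \dot x_n=B_{nd}x_d+B_{nn}x_n+\eta .
$$

Here $x_d\in\mathbb R^p$, $x_n\in\mathbb R^n$, the noise $\eta$ has invertible covariance, and $B_{dn}$ has rank $p$. Use as coordinates $x_d$, $\dot x_d$, and $n-p$ combinations of $x_n$ whose noise is uncorrelated with $B_{dn}\eta$. This gives $p$ channels of type $(2,2)$ and $n-p$ of type $(1,1)$. The trace of the drift matrix does not depend on the coordinates, so

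$$
b_\mu=\frac{n+3p}{2}\log2+\frac\tau2\big(\operatorname{tr}B_{dd}+\operatorname{tr}B_{nn}\big)+O(\tau^2).
$$

The March 2014 arXiv text of [1] has $\operatorname{tr}B_{dd}-3\operatorname{tr}B_{nn}$ in the second term. That coefficient is incorrect, as can also be seen from the linear theory of [8].

### 4.2. Inertial Particles in a Heat Bath

Consider unit masses obeying

$$
dq=v\,dt,\qquad dv=-(\nabla U(q)+\gamma v)\,dt+\sqrt{2\gamma T}\,dW,
$$

and record $n$ of the position coordinates. Let $F$ be the corresponding $n$ components of $-\nabla U$, and let $\hat F$ be their causal filter. Theorem 2 gives

$$
b_\mu=\frac n2\log(2+4\sqrt3)+\tau\Big(-\frac{n\gamma}2+\frac{\mathbb E|F-\hat F|^2}{4\gamma T}\Big)+O(\tau^2).
$$

If every position is recorded, then $F=\hat F$ and the potential drops out to this order. In that case $\sigma_\mu=\frac n2\log(1/\tau)+O(1)$. Recording velocities as well raises the constant in $b_\mu$ to $2n\log2$ and leaves the slope unchanged.

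### 4.3. A Signature of Driving

Record $n$ coordinates of the equilibrium system $dx=-\nabla U\,dt+dW$. Integrating by parts against $e^{-2U}$ gives $\chi=-2\,\mathbb E|f|^2$. Hence

$$
\lambda=-\tfrac12\big(\mathbb E|f|^2+\mathbb E|\hat a|^2\big)<0 .
$$

So $b_\mu$ approaches $\frac n2\log2$ from below, however many coordinates are hidden.

Compare an active particle, $dY=(Z-\alpha Y)\,dt+dW$ with $dZ=-Z\,dt+s\,dW'$ and $\alpha>0$. The stationary Kalman–Bucy error solves $s^2-2\mathcal M-\mathcal M^2=0$. Therefore $\lambda=\frac12(\sqrt{1+s^2}-1-\alpha)$, which is positive for strong driving. A positive slope thus excludes every overdamped gradient model in our class.

### 4.4. Sharpness

For $dY=-\gamma Y\,dt+dW$, a direct calculation gives

$$
r_\mu=\tfrac12\log\frac{\pi e\tanh\gamma\tau}{\gamma}=r^0-\frac{\gamma^2\tau^2}6+O(\tau^4),\qquad
b_\mu=\tfrac12\log(1+e^{-2\gamma\tau}).
$$

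The error terms of Theorem 2 are therefore attained.

Condition (S) cannot be dropped. Let $(d/dt+1)^{p+1}U=\dot W$, and record only $Y=U^{(p)}$, which has order 1. The hidden variables are $U,\dots,U^{(p-1)}$, and every hypothesis except (S) holds.

The spectrum of $Y$ is $\omega^{2p}/(1+\omega^2)^{p+1}\le\omega^{-2}$. Its sampled spectrum $\tilde S$ therefore satisfies $\tilde S\le S_\tau$ everywhere. On $|\theta|\le\tau^{1+1/p}$ we also have $\tilde S\le C\tau$, while $1/S_\tau\le\tau$. Hence $\langle1/\tilde S\rangle\ge2/\tau+\delta\tau^{1/p}$ for small $\tau$.

The Gaussian formula $r_\mu=\frac12\log(2\pi e/\langle1/\tilde S\rangle)$ [3] now gives $r_\mu\le r^0-\delta\tau^{1+1/p}$, with a new $\delta$. Since $p$ is arbitrary, no error exponent greater than 1 holds for all such systems.

## 5. Conclusions

The separation between noise and drift found in [1] does not depend on the Markov property. The leading terms of the anatomy are fixed by the noise, the order of the equation and the derivatives recorded. At the next order the dynamics enters through the single number $\lambda$, which appears in the bound information and not in the ephemeral information.

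The results have limits. We assumed additive noise and exact measurements. For a nonlinear hidden system, $\mathcal M$ is a filtering error and usually has no closed form. For the general drifts of Theorem 1 we have not split $h_\mu$ into its two parts, and Section 4.4 shows that any such splitting must allow larger errors.

## References

1. S. Marzen, J. P. Crutchfield. Information anatomy of stochastic equilibria. *Entropy* 16 (2014), 4713–4748; arXiv:1403.3864.
2. R. G. James, C. J. Ellison, J. P. Crutchfield. Anatomy of a bit. *Chaos* 21 (2011), 037109.
3. S. A. Abdallah, M. D. Plumbley. Predictive information rate in discrete-time Gaussian processes. arXiv:1206.0304.
4. S. Verdú, T. Weissman. The information lost in erasures. *IEEE Trans. Inf. Theory* 54 (2008), 5030–5058.
5. P. Gaspard, X.-J. Wang. Noise, chaos, and $(\epsilon,\tau)$-entropy per unit time. *Phys. Rep.* 235 (1993), 291–343.
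6. S. Marzen, M. R. DeWeese, J. P. Crutchfield. Time resolution dependence of information measures for spiking neurons. arXiv:1504.04756.
7. R. E. Spinney, J. T. Lizier. Characterising information-theoretic storage and transfer in continuous time processes. arXiv:1804.03269.
8. D. Barilari, E. Paoli. Curvature terms in small time heat kernel expansion for a model class of hypoelliptic Hörmander operators. arXiv:1510.04925.
9. P. J. Brockwell, V. Ferrazzano, C. Klüppelberg. High frequency sampling of a continuous-time ARMA process. arXiv:1104.0554.
10. F. Ferretti, V. Chardès, T. Mora, A. M. Walczak, I. Giardina. A renormalization group approach to connect discrete- and continuous-time descriptions of Gaussian processes. arXiv:2101.06482.
11. K. R. Haas, H. Yang, J.-W. Chu. Trajectory entropy of continuous stochastic processes at equilibrium. *J. Phys. Chem. Lett.* 5 (2014).
12. T. E. Duncan, *SIAM J. Appl. Math.* 19 (1970), 215–220; T. T. Kadota, M. Zakai, J. Ziv, *IEEE Trans. Inf. Theory* 17 (1971), 368–371.
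13. X. Liu, G. Han. On continuous-time Gaussian channels. arXiv:1704.02569; G. Han, S. Shamai. On sampling continuous-time AWGN channels. arXiv:2002.02716.
14. C. de Boor. *A Practical Guide to Splines.* Springer, 2001; I. J. Schoenberg. *Cardinal Spline Interpolation.* SIAM, 1973.
15. R. S. Liptser, A. N. Shiryaev. *Statistics of Random Processes I*, Ch. 7. Springer; H. Föllmer. An entropy approach to the time reversal of diffusion processes. *Lecture Notes Control Inf. Sci.* 69 (1985), 156–163.
16. S. Demko, W. F. Moss, P. W. Smith. Decay rates for inverses of band matrices. *Math. Comp.* 43 (1984), 491–499.
17. A. J. Stam, *Inf. Control* 2 (1959), 101–112; A. Dembo, T. M. Cover, J. A. Thomas. Information theoretic inequalities. *IEEE Trans. Inf. Theory* 37 (1991), 1501–1518.

## Appendix A. Samples as Spline Integrals

This appendix adapts classical cardinal spline theory [14]. Fix one channel of type $(k,m)$. The *data* of a function are its derivatives of order less than $m$ on the grid $\tau\mathbb Z$.

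Let $(t_j)$ list the grid points in order, each repeated $m$ times. Let $B_j\ge0$ be the normalized B-spline with knots $t_{j-k},\dots,t_j$. The standard facts are

$$
\sum_jB_j=1,\qquad \delta\tau\sum_j\alpha_j^2\le\Big\|\sum_j\alpha_jB_j\Big\|^2\le C\tau\sum_j\alpha_j^2,
$$

$$
\int B_j\,x^{(k)}\,dt=(k-1)!\,(t_j-t_{j-k})\,[t_{j-k},\dots,t_j]x,
$$

where the bracket denotes a divided difference.

Let $\mathbf B_\ell$ be the vector of the $m$ splines whose last knot is $\ell\tau$. It is supported in $[(\ell-k)\tau,\ell\tau]$. Approximating $Y$ by smooth functions in the last identity gives

$$
\xi_\ell:=\int\mathbf B_\ell\,dV=\sum_{s=0}^kA_s\,y_{\ell-s}
$$

for certain constant matrices $A_s$. Put $A(z)=\sum_sA_sz^s$.

Each successive divided difference involves one new datum, with a nonzero coefficient. Hence $A_0$ is triangular and invertible. For the same reason, data whose divided differences all vanish are the data of a polynomial of degree less than $k$.

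If $A(z)v=0$ with $v\neq0$, then $z^{-\ell}v$ is such a data sequence, which forces $z=1$. Therefore, for some integer $p$,

$$
\det A(z)=(1-z)^p\det A_0. \tag{A1}
$$

Let $\Gamma(\theta)=\sum_\ell e^{-\mathrm i\ell\theta}\int\mathbf B_\ell\mathbf B_0^\top dt$. It is a trigonometric polynomial, and it is positive definite by the norm bounds above. Taking $x=e^{\mathrm i\omega t}$ gives

$$
A(e^{-\mathrm i\omega\tau})\,w(\omega)=(\mathrm i\omega)^k\int\mathbf B_0\,e^{\mathrm i\omega t}dt .
$$

Poisson summation then yields $\Gamma=AS_\tau A^*$, with $A=A(e^{-\mathrm i\theta})$. Consequently $P:=S_\tau^{-1}=A^*\Gamma^{-1}A$ is analytic, and it is positive definite for $\theta\notin2\pi\mathbb Z$. By (A1),

$$
h^0_{k,m}=\tfrac12\langle\log\det(2\pi e\,\Gamma)\rangle-\log|\det A_0|. \tag{A2}
$$

We also write $P$ for convolution with the Fourier coefficients of $P(\theta)$.

Suppose that $x$ vanishes on a coset of $2\tau\mathbb Z$. By Rolle's theorem, each $x^{(j)}$ with $j<k$ has a zero in every closed interval of length $2k\tau$. Applying Poincaré's inequality on each such interval gives

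$$
\|x^{(j)}\|\le(2k\tau)^{k-j}\|x^{(k)}\|. \tag{A3}
$$

**Lemma A.** *Every finitely supported data sequence $\eta$ has an interpolant $x$ in the Sobolev space $H^k(\mathbb R)$, linear in $\eta$, such that $\psi=x^{(k)}$ decays exponentially and*

$$
\|\psi\|^2=\sum_\ell\eta_\ell\cdot(P\eta)_\ell,\qquad \int\psi\,dt=0,\qquad \int\psi\,dV=\sum_\ell(P\eta)_\ell\cdot y_\ell .
$$

*Proof.* Let $\alpha=\Gamma^{-1}A\eta$. It decays exponentially because $\Gamma^{-1}$ is analytic. Put $\psi=\sum_\ell\alpha_\ell\cdot\mathbf B_\ell$, and let $x$ be its $k$-fold integral from $-\infty$.

The data of $x$ have divided differences $\Gamma\alpha=A\eta$, so they differ from $\eta$ by the data of a polynomial. Both tend to zero at $-\infty$, so that polynomial is zero.

Thus $x$ vanishes at all distant grid points, and the argument for (A3) gives $x\in H^k(\mathbb R)$. In particular $\int\psi=0$. The other two identities follow from $A^*\Gamma^{-1}A=P$. ∎

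Next let $P_2(2\theta)=\frac12\big(P(\theta)+P(\theta+\pi)\big)$, the symbol of $P$ restricted to alternate sites. From the definition of the spectrum, $S_{2\tau}(2\theta)=\frac12\big(S_\tau(\theta)+S_\tau(\theta+\pi)\big)$. Hence $P_2(2\theta)=P(\theta)\,S_{2\tau}(2\theta)\,P(\theta+\pi)$, and taking determinants gives

$$
\tfrac12\langle\log\det(2\pi e\,P_2^{-1})\rangle=2h^0_{k,m}(\tau)-h^0_{k,m}(2\tau). \tag{A4}
$$

We can now verify (3). If $m=k$, each $\mathbf B_\ell$ is supported on a single grid interval. Then $\Gamma$ is constant and $A(z)$ has degree one, so $P_2=\langle P\rangle$. Now (A4) gives $\beta_{k,k}=h^0_{k,k}(2\tau)-h^0_{k,k}(\tau)=\frac{k^2}2\log2$.

If $(k,m)=(2,1)$, then $S_1=(2+\cos\theta)/\big(12(1-\cos\theta)^2\big)$. Elementary integrals give

$$
\langle\log S_1\rangle=\log\frac{2+\sqrt3}{6},\qquad\langle1/S_1\rangle=36\sqrt3-48 .
$$

Since $\frac{2+\sqrt3}{6}(36\sqrt3-48)=2+4\sqrt3$, the second value in (3) follows.

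## Appendix B. The Entropy Rate

We prove Theorem 1. Stack the channels, so that $A$, $\Gamma$ and $P$ are block diagonal, and put $k=\max_ik_i$ and $d=\sum_im_i$.

**Reduction to divided differences.** A stationary ergodic integrable process is determined by its past increments, since

$$
U_0=\mathbb EU_0+\lim_{T\to\infty}\frac1T\int_{-T}^0(U_0-U_s)\,ds .
$$

The same holds in discrete time. Applying this repeatedly, the past increments of $V$ determine the past of $Y$.

Similarly, (A1) and the adjugate of $A(z)$ show that $\xi_{:0}$ determines the past $p$th differences of $y$ in each channel, and hence determines $y_{:0}$. Therefore

$$
h_\mu=H[\xi_0|\xi_{:0}]-\log|\det A_0|. \tag{B1}
$$

Let $\Gamma_N$ be the covariance that $\xi=(\xi_1,\dots,\xi_N)$ would have if $V$ were Brownian. Let $K_\tau(N)$ be the relative entropy of the true law of $\xi$ with respect to $\mathcal N(0,\Gamma_N)$. Then, exactly,

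$$
H[\xi]=\tfrac12\log\det(2\pi e\,\Gamma_N)+\tfrac12\big(\mathbb E\,\xi^\top\Gamma_N^{-1}\xi-dN\big)-K_\tau(N). \tag{B2}
$$

We estimate the last two terms separately.

**The quadratic term.** Define $c_i(t)=\mathbb E[a^i_ta^i_0]+\rho_i(t)$, with $c_i(0)$ its limit at $0+$. The autocovariance is bounded and continuous, so $\sum_ic_i(0)=\mathbb E|a_0|^2+\chi$. Expanding (2) gives, for $\psi\in L^1\cap L^2$,

$$
\mathbb E\Big(\int\psi\,dV^i\Big)^2=\|\psi\|^2+\iint\psi(s)\psi(t)\,c_i(|t-s|)\,ds\,dt. \tag{B3}
$$

Let $\Pi_i(s,t)$ be the kernel of the orthogonal projection onto the span of $\mathbf B_1,\dots,\mathbf B_N$ in channel $i$. By (B3),

$$
\mathbb E\,\xi^\top\Gamma_N^{-1}\xi-dN=\sum_i\iint\Pi_i(s,t)\,c_i(|t-s|)\,ds\,dt .
$$

The matrix $\Gamma_N/\tau$ is banded, with spectrum in a fixed compact subset of $(0,\infty)$. Its inverse therefore decays exponentially off the diagonal, uniformly in $N$ [16]. Hence

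$$
|\Pi_i(s,t)|\le C\tau^{-1}e^{-\delta|t-s|/\tau}.
$$

The splines are supported in an interval $I$ of length $N\tau+O(\tau)$. Their sum lies in $[0,1]$ and equals 1 on all of $I$ except a set of length $O(\tau)$. So $\iint\Pi_i=\|\Pi_i1_I\|^2=N\tau+O(\tau)$. It follows that

$$
\mathbb E\,\xi^\top\Gamma_N^{-1}\xi-dN=N\tau\big(\mathbb E|a_0|^2+\chi\big)+O(N\tau\,\Omega(\tau))+O(\tau),
$$

where

$$
\Omega(\tau)=\sum_i\int_0^\infty e^{-\delta s}\,|c_i(\tau s)-c_i(0)|\,ds .
$$

Each $c_i$ is continuous at $0$ and is the sum of a bounded function and an $L^2$ function. Hence $\Omega(\tau)\to0$.

**The relative entropy.** Let $K(T)$ be the relative entropy of $(V_t-V_0)_{0\le t\le T}$ with respect to Wiener measure. For a square-integrable drift, the innovations theorem and Girsanov's formula give [15]

$$
K(T)=\frac12\int_0^T\mathbb E\,\big|\mathbb E[a_t\,|\,V_s-V_0,\ 0\le s\le t]\big|^2dt .
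$$

By stationarity and martingale convergence, the integrand increases to $\mathbb E|\hat a|^2$. Thus $K(T)/T$ increases to $\kappa:=\frac12\mathbb E|\hat a|^2$.

Let $\kappa_\tau$ be any limit point of $K_\tau(N)/(N\tau)$ as $N\to\infty$. Data processing gives $K_\tau(N)\le K((N+k)\tau)$, so $\kappa_\tau\le\kappa$. Blocks of $\xi$ separated by $k$ steps are independent under Wiener measure. Superadditivity therefore gives, for every $N$,

$$
\kappa_\tau\ge\frac{K_\tau(N)}{(N+k)\tau}.
$$

Fix $T$ and take $N=\lceil T/\tau\rceil$. For continuous $\varphi$ with compact support in $(0,T)$, the spline $\varphi_\tau=\sum_j\varphi(t_j)B_j$ tends uniformly to $\varphi$. The integral $\int\varphi_\tau\,dV^i$ is a function of $(\xi_1,\dots,\xi_N)$, and it converges in mean square to $\int\varphi\,dV^i$ under both laws.

Apply lower semicontinuity to finitely many such integrals, and then take the supremum over finite families. This gives $\liminf_{\tau\to0}K_\tau(N)\ge K(T)$. Hence $\liminf\kappa_\tau\ge K(T)/T$ for every $T$, and so $\kappa_\tau\to\kappa$.

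**Conclusion.** Divide (B2) by $N$ and let $N\to\infty$, using Szegő's formula, (A2) and (B1). Since $\mathcal M=\mathbb E|a_0|^2-\mathbb E|\hat a|^2$, we obtain

$$
h_\mu-h^0(\tau)=\lambda\tau+\tau(\kappa-\kappa_\tau)+O(\tau\,\Omega(\tau)),\qquad 0\le\kappa-\kappa_\tau\to0. \tag{B4}
$$

This proves Theorem 1. ∎

## Appendix C. The Cost of Shifting a Trajectory

Assume (R) and (S). Let $\mathcal L$ be the generator of $X$, and let $\mathbf 1_i$ denote the $i$th coordinate vector.

**Lemma C1.** *Fix a channel $i$, of order $k$. Let $x\in H^k(\mathbb R)$ have compact support and vanish on a coset of $2\tau\mathbb Z$. Let $J^\varepsilon$ be obtained from $J$ by adding $\varepsilon x$ to $Y^i$. Then, with $C$ independent of $x$ and $\tau$,*

$$
\limsup_{\varepsilon\to0}\varepsilon^{-2}D_{KL}[J^\varepsilon\|J]\le\tfrac12(1+C\tau^2)\,\|x^{(k)}\|^2 .
$$

*Here $D_{KL}$ compares the laws of the entire trajectories.*

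*Proof.* Write $J^\varepsilon=J+\varepsilon\bar x$, where $\bar x$ lists $x,\dots,x^{(k-1)}$ in channel $i$. Put

$$
v(t)=|\bar x(t)|+\int_{-\infty}^te^{-\delta(t-s)}|\bar x(s)|\,ds ,
$$

with $\delta$ as in (S). By (A3) and Young's inequality,

$$
\|v\|\le C\tau\|x^{(k)}\|. \tag{C1}
$$

*The perturbed state.* Choose $t_0$ before the support of $x$. Let $\zeta^\varepsilon$ vanish up to $t_0$ and then solve

$$
\dot\zeta^\varepsilon=u(J^\varepsilon,Z+\zeta^\varepsilon)-u(J,Z).
$$

Put $X^\varepsilon=(J^\varepsilon,Z+\zeta^\varepsilon)$. For small $\varepsilon$, (S) and (R) give, for some exponent $q$,

$$
|\zeta^\varepsilon_t|\le C|\varepsilon|\int_{-\infty}^te^{-\delta(t-s)}(1+|X_s|)^q\,|\bar x(s)|\,ds .
$$

So $\zeta^\varepsilon$ exists for all time. Moreover, $(X^\varepsilon_t-X_t)/\varepsilon$ is dominated by a random variable whose $L^p$ norm is at most $C_p\,v(t)$, for every $p$. As $\varepsilon\to0$ this quotient converges to $(\bar x,\zeta)$, where

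$$
\dot\zeta=\partial_zu(X)\,\zeta+\partial_ju(X)\,\bar x .
$$

*The Girsanov bound.* The process $X^\varepsilon$ solves (2) and (4) with the noise $(W,W')$ replaced by $(W,W')+\int\alpha\,dt$, where

$$
\alpha=\big(\varepsilon x^{(k)}\mathbf 1_i+f(X)-f(X^\varepsilon),\ \ g(X)-g(X^\varepsilon)\big).
$$

We claim that

$$
D_{KL}[X^\varepsilon\|X]\le\tfrac12\,\mathbb E\int|\alpha|^2dt. \tag{C2}
$$

To see this, stop $\alpha$ when $\int|\alpha|^2$ reaches $R$. Girsanov's theorem gives an equivalent measure $\mathbb P_R$, equal to $\mathbb P$ before $t_0$, under which the perturbed noise is Brownian. It satisfies $D_{KL}[\mathbb P\|\mathbb P_R]\le\frac12\mathbb E\int|\alpha|^2$.

The coefficients are locally Lipschitz. So the solution driven by this noise is pathwise unique, and under $\mathbb P_R$ it has the law of $X$. Data processing proves (C2) for that solution. It coincides with $X^\varepsilon$ with probability tending to one as $R\to\infty$, and lower semicontinuity proves the claim.

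*The small shift limit.* By dominated convergence,

$$
\varepsilon^{-2}\,\mathbb E\int|\alpha|^2dt\ \longrightarrow\ \|x^{(k)}\|^2-2\int x^{(k)}F\,dt+O(\|v\|^2),
$$

where $F(t)=\mathbb E[\nabla f_i(X_t)\cdot(\bar x(t),\zeta_t)]$. By stationarity, there are constants $b_j$ such that

$$
F=b_{k-1}x^{(k-1)}+F_1,\qquad F_1=\sum_{j\le k-2}b_jx^{(j)}+\mathbb E[\partial_zf_i(X_t)\,\zeta_t].
$$

The first term contributes nothing, because $\int x^{(k)}x^{(k-1)}dt=0$.

By Itô's formula, the expectation in $F_1$ has derivative $\mathbb E[(\mathcal L\partial_zf_i)\,\zeta+\partial_zf_i\,\dot\zeta]$. Hence $|F_1'|\le Cv$, and integration by parts gives

$$
\Big|\int x^{(k)}F_1\,dt\Big|=\Big|\int x^{(k-1)}F_1'\,dt\Big|\le C\|v\|^2 .
$$

The lemma now follows from (C1), (C2) and data processing. ∎

The next lemma is a conditional form of Stam's inequality [17]. That inequality states that a smooth density $\varrho$ on $\mathbb R^p$ with finite variance has entropy at least $\frac p2\log\big(2\pi e\,p/\!\int|\nabla\varrho|^2/\varrho\big)$.

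**Lemma C2.** *Let $\Xi\in\mathbb R^p$ be square integrable, and let $R$ be a random sequence. Suppose that, for each $j$,*

$$
\limsup_{\varepsilon\to0}\varepsilon^{-2}D_{KL}[(\Xi+\varepsilon\mathbf 1_j,R)\,\|\,(\Xi,R)]\le K/2 .
$$

*Then $H[\Xi|R]\ge\frac p2\log(2\pi e/K)$.*

*Proof.* Add independent Gaussian noise of variance $s$ to obtain $\Xi_s$. The hypothesis persists by data processing, and $\Xi_s$ has a smooth positive conditional density $\varrho(\cdot|R)$.

Let $\varrho_\varepsilon$ be its shift by $\varepsilon\mathbf 1_j$. The function $\varrho_\varepsilon\log(\varrho_\varepsilon/\varrho)-\varrho_\varepsilon+\varrho$ is nonnegative. After division by $\varepsilon^2$ it tends to $(\partial_j\varrho)^2/(2\varrho)$. Fatou's lemma gives $\mathbb E\int(\partial_j\varrho)^2/\varrho\le K$.

Stam's inequality and Jensen's inequality now give the claimed bound for $\Xi_s$. Finally,

$$
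H[\Xi_s|R]=\tfrac p2\log2\pi+\tfrac12\mathbb E|\Xi_s|^2-D_{KL}\big[(\Xi_s,R)\,\|\,\mathcal N(0,I)\otimes\mathrm{Law}(R)\big].
$$

By lower semicontinuity, $\limsup_{s\to0}H[\Xi_s|R]\le H[\Xi|R]$. ∎

## Appendix D. Bound and Ephemeral Information

We prove Theorem 2.

**Step 1: regularity of the kernel.** Let $\phi$ be smooth, with derivatives of polynomial growth. Applying Itô's formula to $\mathbb E[\phi(X_t)(W^i_t-W^i_0)]$ and differentiating in $t$ gives

$$
\rho^i_\phi(t)=\mathbb E\,\frac{\partial\phi}{\partial V^i}+\int_0^t\rho^i_{\mathcal L\phi}(s)\,ds .
$$

Taking $\phi=f_i$ identifies $\chi$. Taking $\phi=\mathcal Lf_i$ shows that $\rho^i_{\mathcal Lf_i}$ is bounded on $[0,1]$, and it also lies in $L^2$. Hence $|\rho_i(t)-\rho_i(0)|\le Ct$ for all $t\geq 0$.

The autocovariance $\mathbb E[f_i(X_t)f_i(X_0)]$ has the bounded derivative $\mathbb E[\mathcal Lf_i(X_t)f_i(X_0)]$. Therefore

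$$
|c_i(t)-c_i(0)|\le Ct,\qquad\Omega(\tau)\le C\tau. \tag{D1}
$$

**Step 2: upper bound on $r_\mu$.** In each channel, consider the functions $\psi$ of Lemma A for data supported at $\ell=0$. They form a dilate of a fixed $m_i$-dimensional space. We can therefore choose an orthonormal basis satisfying

$$
|\psi(t)|\le C\tau^{-1/2}e^{-\delta|t|/\tau}.
$$

Let $\Xi\in\mathbb R^d$ collect the integrals $\int\psi\,dV^i$ over these bases. By Lemma A, $\Xi$ equals $My_0$ plus a function of the other samples, where $M^\top M=\langle P\rangle$.

Since $\int\psi=0$, we may replace $c_i$ by $c_i-c_i(0)$ in (B3). By (D1), each coordinate of $\Xi$ then has second moment at most $1+C\tau^2$. Gaussians maximize entropy at fixed second moments, so

$$
r_\mu\le H[\Xi]-\tfrac12\log\det\langle P\rangle\le r^0(\tau)+C\tau^2 .
$$

**Step 3: lower bound for erased samples.** Let $\Lambda$ be a finite set of integers of the same parity. Let $G_\Lambda$ be the restriction of the Toeplitz operator $P$ to $\Lambda$. We show that

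$$
H[y_\Lambda|y_{\mathbb Z\setminus\Lambda}]\ge\tfrac12\log\det(2\pi e\,G_\Lambda^{-1})-C|\Lambda|\tau^2. \tag{D2}
$$

Take the interpolants of Lemma A for the unit data vectors on $\Lambda$. Multiply them by a smooth cutoff equal to 1 on a long interval containing $\tau\Lambda$. This leaves their data unchanged and makes their supports compact.

Let $G$ be the Gram matrix of the top derivatives $x^{(k_i)}$ of these functions, taken block diagonal over channels. As the cutoff is dilated, the functions converge in $H^{k_i}$, so $G\to G_\Lambda$.

Put $\Xi=G^{1/2}y_\Lambda$. A shift of one coordinate of $\Xi$ by $\varepsilon$, with all other samples fixed, is produced by adding $\varepsilon x$ to a single channel. Here $x$ is a combination of the cut-off interpolants with $\|x^{(k_i)}\|=1$. It vanishes at every grid point of the parity opposite to $\Lambda$.

Lemma C1 and data processing therefore verify the hypothesis of Lemma C2, with $K=1+C\tau^2$ and $p=d|\Lambda|$. This proves (D2) with $G$ in place of $G_\Lambda$. Letting the cutoff expand gives (D2) itself.

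For $\Lambda=\{0\}$, (D2) reads $r_\mu\ge r^0(\tau)-C\tau^2$. Together with Step 2, this proves the formula for $r_\mu$.

**Step 4: the error in $h_\mu$.** Put $\Delta(\tau)=h_\mu(\tau)-h^0(\tau)$. By (B4) and (D1),

$$
\Delta(\tau)\ge\lambda\tau-C\tau^2 .
$$

For the reverse inequality, take $\Lambda=\{1,3,\dots,2N-1\}$. The chain rule, and the fact that conditioning reduces entropy, give

$$
H[y_1,\dots,y_{2N}]\ge H[y_2,y_4,\dots,y_{2N}]+H[y_\Lambda|y_{\mathbb Z\setminus\Lambda}].
$$

The matrix $G_\Lambda$ is block Toeplitz, with the continuous positive definite symbol $P_2$. Divide by $N$, and use (D2), Szegő's formula and (A4). The result is

$$
2\Delta(\tau)\ge\Delta(2\tau)-C\tau^2 .
$$

Equivalently, $\Delta(2\tau)/(2\tau)\le\Delta(\tau)/\tau+C\tau/2$. Iterating this over successive halvings gives

$$
\frac{\Delta(\tau)}{\tau}\le\lim_{j\to\infty}\frac{\Delta(2^{-j}\tau)}{2^{-j}\tau}+C\tau=\lambda+C\tau ,
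$$

where the limit is supplied by Theorem 1. This proves the formula for $h_\mu$, and $b_\mu=h_\mu-r_\mu$ completes the proof. ∎

## Appendix E. Elusive Information

We prove Theorem 3. Put $Q_*=\sum_ik_i^2$, so that $Q_*-Q=\sum_i(k_i-m_i)^2$. By (1) and Theorem 1, it suffices to compare $\mathbf E$ with $\frac12Q_*\log(1/\tau)$.

Theorem 1 applied with $m_i=k_i$ gives the entropy rate of the sampled process $J$ as $h^J_\mu=\frac12Q_*\log\tau+O(1)$. In particular, $H[J_0]$ is finite.

**Upper bound.** The sample $y_\ell$ is a function of $J_{\ell\tau}$. Data processing and (1) give

$$
\mathbf E\le H[J_0]-h_\mu^J+I[J_{t\le0};J_{t\ge0}|J_0].
$$

If the last term is finite, this is $\frac12Q_*\log(1/\tau)+O(1)$.

**Lower bound.** Quantize $J_0$, using mesh $\tau^{k_i-j-1/2}$ for the $j$th derivative of channel $i$, and call the result $U$. Each cell has volume $\tau^{Q_*/2}$. So the discrete entropy of $U$ satisfies

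$$
H[U]\ge H[J_0]+\tfrac12Q_*\log(1/\tau).
$$

Estimate $J_0$ by polynomial interpolation through the $k_i$ nearest samples of $Y^i$ in $y_{:1}$. The error in the $j$th derivative is a linear functional that annihilates polynomials of degree less than $k_i$. By Taylor's formula it equals $\int\psi\,dV^i$, where $|\psi|\le C\tau^{k_i-j-1}$ and $\psi$ is supported on an interval of length at most $k_i\tau$.

By (2), the root mean square of this error is at most $C$ mesh units. Integer variables with bounded second moments have bounded entropy, so $H[U|y_{:1}]\le C$. The same argument with future samples gives $H[U|y_{1:}]\le C$. Therefore

$$
\mathbf E\ge H[U]-H[U|y_{:1}]-H[U|y_{1:}]\ge\tfrac12Q_*\log(1/\tau)-C .
$$

This proves Theorem 3. ∎
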